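\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\Int}{Int}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\title{Realizing families of subgroups by separated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Matte Bon and Tsankov that any closed,
conjugation-invariant family of closed subgroups of a locally compact group is
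the image of a continuous stabilizer map on a compact space. The points of our
space are subgroups decorated with closed subsets of the group. The proof uses
one maximal packing, and the space is automatically metrizable when the group
is second countable.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group and let $\cC(G)$ be the set of its closed
subsets, the empty set included. The \emph{Chabauty--Fell topology} on $\cC(G)$
is generated by the sets
\[
  \{F : F\cap O\neq\varnothing\}
  \quad\text{and}\quad
  \{F : F\cap C=\varnothing\},
\]
with $O\subseteq G$ open and $C\subseteq G$ compact. The closed subgroups form a
compact subspace $\Sub(G)$ of $\cC(G)$ \cite{Cha,Fell}. By a \emph{compact
$G$-space} we mean a compact Hausdorff space with a jointly continuous action of
$G$. An example is $\Sub(G)$ with the conjugation action, and its minimal closed
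invariant subsets are the \emph{uniformly recurrent subgroups} (URSs) of Glasner
and Weiss \cite{GW15}.

Each compact $G$-space $X$ has a stabilizer map $\stab\colon X\to\Sub(G)$,
$x\mapsto G_x$, which is equivariant but may be discontinuous. Glasner and Weiss
attached a URS to every minimal $X$, namely the only one contained in the
closure of $\stab(X)$, and asked if all URSs are obtained in this way. Matte Bon
and Tsankov settled the question with the following result, of which we give a
new proof.

\begin{theorem}[{\cite[Theorem~1.1]{MBT}}]
\label{t:main}
For every locally compact group $G$ and every closed, conjugation-invariant set
$\cH\subseteq\Sub(G)$, there is a compact $G$-space $X$ such that
$\stab\colon X\to\Sub(G)$ is continuous and $\stab(X)=\cH$. For second countable
$G$, there is such an $X$ which is metrizable.
\end{theorem}

When $\cH$ is a URS, a minimal closed invariant subset of $X$ is mapped onto a
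non-empty closed invariant subset of $\cH$, that is, onto $\cH$. This gives the
answer to the question.

\begin{cor}[{\cite[Corollary~1.2]{MBT}}]
Each URS of $G$ is the set of point stabilizers of a minimal compact $G$-space
whose stabilizer map is continuous.
\end{cor}

The case $\cH=\{\{1_G\}\}$ of Theorem~\ref{t:main} is the theorem of Veech
\cite{Vee}, due to Ellis \cite{Ell} for discrete groups, that $G$ acts freely on
some compact space. We do not assume this case.

The idea of the proof is to decorate each $H\in\cH$ with closed subsets of $G$
that are invariant under left translation by $H$, and by nothing else when taken
together. Fix a compact neighborhood $V$ of $1_G$. For each large open,
relatively compact set $U$, we use finitely many sets, each $U$-separated modulo
$H$, whose union meets every left translate of $V$. These requirements are
closed and invariant, so the decorated subgroups form a compact $G$-space. An
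element $g$ preserving the decoration moves some point $x\in V$ of one of the
sets to another point $gx$ of the same set. Once $U$ contains $VgV$, separation
forces $g\in H$. Thus the stabilizer map is a coordinate projection, and its
continuity requires no argument.

\subsection*{Related work}
The proof in \cite{MBT} adapts the proof of Veech's theorem by Kechris, Pestov
and Todor\v{c}evi\'c \cite[Appendix~A]{KPT}. It constructs pseudometrics on $G$,
colors a graph of bounded degree on a net in $G/H$, turns the coloring into
uniformly continuous functions that detect displacement, and extends these to a
Samuel compactification. Metrizability is then obtained by finding a suitable
separable subalgebra of functions. Le Boudec and Tsankov \cite{LBT} later proved
the more general fact that the stabilizer map is continuous on every Gleason
complete flow, which gives another route to the continuity statement. Their
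argument relies on proper pseudo-norms and on a topometric structure on the flow.

Our Lemma~\ref{l:exist} is a form of the packing and coloring argument of
\cite{KPT,MBT}, and maximal separated sets also underlie Pym's proof of Veech's
theorem \cite{Pym}. Decorating subgroups is a known idea as well. Elek
\cite{Elek} realized the URSs of finitely generated groups on spaces of colored
Schreier graphs, using the Lov\'asz local lemma (see also \cite{GW18}). Invariant
random subgroups are realized in \cite[Theorem~2.6]{7s} by means of Poisson
processes on a space of cosets with the Fell topology. Compact spaces of
separated sets are familiar from aperiodic order; see, e.g., \cite{BP}. What we
add is the observation that the separated sets can themselves serve as the
coordinates of $X$, with a single $V$ for all $U$. This removes the
pseudometrics, the displacement functions, the compactification, and the passage
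to a metrizable quotient.

\section{Proof of Theorem~\ref{t:main}}

\subsection{A model: discrete groups}
This subsection only illustrates the construction and is not used later. Suppose
that $G$ is discrete. Let $X$ consist of the points $(H,(c_s)_{s\in G})$, where
$H\in\cH$ and each $c_s\colon G\to\{0,1,2\}$ satisfies, for all $x\in G$,
\[
  c_s(hx)=c_s(x)\ \text{ for } h\in H,
  \qquad
  c_s(xs)=c_s(x)\implies xsx^{-1}\in H .
\]
These conditions are closed, and they are preserved when $G$ acts by conjugation
on $H$ and by left translation on the $c_s$. They can be met for every $H$,
because the orbits of $s$ on $H\backslash G$ are points, cycles or lines, and
cycles and lines are $3$-colorable (compare \cite[Lemma~2.1]{MBT}). The point
$(H,(c_s)_s)$ is fixed by $H$. If it is fixed by $g$, then $c_g(g)=c_g(1_G)$, so
$g\in H$. Hence $\stab$ is the projection of $X$ onto $\cH$.

\subsection{The general case}
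We let $G$ act on $\cC(G)$ by left translation, while the action on $\Sub(G)$ is
always by conjugation. We need three standard properties of $\cC(G)$.

First, $\cC(G)$ is compact and Hausdorff \cite{Fell}. Second, the action is
continuous. Indeed, if $x\in F$ and $gx$ lies in an open set $O$, there are open
sets $P\ni g$ and $Q\ni x$ with $PQ\subseteq O$, and $g'F'$ meets $O$ whenever
$g'\in P$ and $F'$ meets $Q$. If $gF$ misses a compact set $C$, there is a
compact neighborhood $P$ of $g$ such that $F$ misses $P^{-1}C$, and $g'F'$ misses
$C$ whenever $g'\in P$ and $F'$ misses $P^{-1}C$. Third, if $G$ is second
countable, then $\cC(G)$ is metrizable: given a countable basis $\cB$ of
relatively compact open subsets of $G$, the sets
$\{F:F\cap B\neq\varnothing\}$ and $\{F:F\cap\overline{B}=\varnothing\}$ for
$B\in\cB$ form a countable subbasis.

Fix a compact symmetric neighborhood $V$ of $1_G$. Fix also a family $\cU$ of
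symmetric, open, relatively compact subsets of $G$ such that every compact subset
of $G$ lies in a member of $\cU$. If $G$ is second countable, we take $\cU$
countable, using finite unions of the sets $B\cup B^{-1}$, $B\in\cB$.

Let $W$ be an open neighborhood of $1_G$ with $W^{-1}W\subseteq V$. For
$U\in\cU$, choose an integer $n_U$ such that fewer than $n_U$ left translates of
$W$ cover $U$. By the pigeonhole principle,
\begin{equation}
\label{eq:pigeon}
  u_1,\dots,u_{n_U}\in U \implies u_j\in u_iV \text{ for some } i\neq j .
\end{equation}

\begin{defn}
Let $H\in\Sub(G)$ and $U\in\cU$. A set $F\subseteq G$ is
\emph{$(H,U)$-separated} if
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $HF\subseteq F$;
\item\label{S2} whenever $x,y\in F$ and $x^{-1}y\in U$, we have $yx^{-1}\in H$.
\end{enumerate}
\end{defn}

\begin{lemma}
\label{l:exist}
For all $H\in\Sub(G)$ and $U\in\cU$, there are closed $(H,U)$-separated sets
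$F_1,\dots,F_{n_U}$ whose union meets $gV$ for every $g\in G$.
\end{lemma}

\begin{proof}
Consider the tuples $(F_1,\dots,F_{n_U})$ of $(H,U)$-separated sets, closed or
not, such that
\begin{equation}
\label{eq:apart}
  F_iV\cap F_j=\varnothing \quad\text{for all } i\neq j,
\end{equation}
ordered by coordinatewise inclusion. The tuple of empty sets is one of them, and
so is the union of any chain. By Zorn's lemma, we can take a maximal one.

Suppose that some $gV$ misses every $F_j$. By \ref{S1}, so does $HgV$, and since
$V$ is symmetric, $Hg$ misses every $F_jV$. Fix $i$. Replacing $F_i$ by
$F_i\cup Hg$ strictly enlarges the tuple and preserves \ref{S1} and
\eqref{eq:apart}, so by maximality it must violate \ref{S2}. As $F_i$ and $Hg$
each satisfy \ref{S2} and $U$ is symmetric, there are $h\in H$ and $u_i\in U$
with $hgu_i\in F_i$. Hence $gu_i\in F_i$. Having found such a $u_i$ for every
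$i$, we get from \eqref{eq:pigeon} indices $i\neq j$ with
$gu_j\in gu_iV\subseteq F_iV$. Since $gu_j\in F_j$, this contradicts
\eqref{eq:apart}.

Finally, replace each $F_i$ by its closure. This preserves \ref{S1} by
continuity. It preserves \ref{S2} because that condition says that $F\times F$
misses the open set $\{(x,y):x^{-1}y\in U,\ yx^{-1}\notin H\}$.
\end{proof}

\begin{lemma}
\label{l:closed}
For every $U\in\cU$, the pairs $(H,F)$ such that $F$ is $(H,U)$-separated form a
closed invariant subset of $\Sub(G)\times\cC(G)$.
\end{lemma}

\begin{proof}
Invariance holds because $(gHg^{-1})(gF)=gHF$, and because replacing $(x,y)$ by
$(gx,gy)$ leaves $x^{-1}y$ unchanged and conjugates $yx^{-1}$ by $g$. We show
that the complement is open.

Suppose that $(H,F)$ violates \ref{S1}, say $h\in H$, $x\in F$ and $hx\notin F$.
Choose compact neighborhoods $P$ of $h$ and $Q$ of $x$ such that $F$ misses $PQ$.
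The pairs $(H',F')$ such that $H'$ meets $\Int P$, $F'$ meets $\Int Q$, and $F'$
misses $PQ$ form a neighborhood of $(H,F)$, and all of them violate \ref{S1}.

Suppose that $(H,F)$ violates \ref{S2}, say $x,y\in F$, $x^{-1}y\in U$ and
$yx^{-1}\notin H$. Choose compact neighborhoods $P$ of $x$ and $Q$ of $y$ such
that $P^{-1}Q\subseteq U$ and $H$ misses $QP^{-1}$. The pairs $(H',F')$ such that
$F'$ meets both $\Int P$ and $\Int Q$, and $H'$ misses $QP^{-1}$, form a
neighborhood of $(H,F)$, and all of them violate \ref{S2}.
\end{proof}

Now let $\cH\subseteq\Sub(G)$ be closed and invariant. Define
\[
  X\subseteq \cH\times\prod_{U\in\cU}\cC(G)^{n_U}
\]
to be the set of points $(H,(F_{U,i}))$ such that, for each $U\in\cU$, the sets
$F_{U,1},\dots,F_{U,n_U}$ are $(H,U)$-separated and their union meets every left
translate of $V$. The next proposition completes the proof of
Theorem~\ref{t:main}.

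\begin{prop}
\label{p:main}
With the diagonal action, $X$ is a compact $G$-space, which is metrizable if $G$
is second countable. Its stabilizer map is the projection to the first
coordinate. In particular, this map is continuous and has image $\cH$.
\end{prop}

\begin{proof}
The separation conditions are closed and invariant by Lemma~\ref{l:closed}. The
condition on the unions is invariant, and it is closed because missing a compact
set $gV$ is an open condition. So $X$ is a compact $G$-space. If $G$ is second
countable, the product containing $X$ has countably many factors, all metrizable.
By Lemma~\ref{l:exist}, $X$ projects onto $\cH$.

Let $\xi=(H,(F_{U,i}))\in X$. By \ref{S1}, $H$ fixes $\xi$. Conversely, suppose
that $g\xi=\xi$. Choose $U\in\cU$ containing the compact set $VgV$, then $i$ such
that $F_{U,i}$ meets $V$, and then $x\in F_{U,i}\cap V$. We have
$gx\in gF_{U,i}=F_{U,i}$ and $x^{-1}(gx)\in VgV\subseteq U$. By \ref{S2},
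$g=(gx)x^{-1}\in H$. Hence $G_\xi=H$.
\end{proof}

\begin{remark}
If $G$ is totally disconnected, then $X$ is zero-dimensional. Indeed, the compact
open sets $B$ then form a basis of $G$, so the clopen sets
$\{F:F\cap B\neq\varnothing\}$ separate the points of $\cC(G)$.
\end{remark}

\section{Samuel compactifications of coset spaces}

The proof in \cite{MBT} also shows that the stabilizer map is continuous on the
Samuel compactification $S(G/H)$ of a coset space, and this is used there to
study universal minimal flows relative to a URS. We note that this statement
follows from Theorem~\ref{t:main}. All we need is the universal property of
$S(G/H)$. It is a compact $G$-space with an $H$-fixed point $p$ of dense orbit,
and for each compact $G$-space $Y$ and each $H$-fixed point $y\in Y$, some
continuous equivariant map $S(G/H)\to Y$ sends $p$ to $y$.

\begin{cor}
For every $H\in\Sub(G)$, the stabilizer map of $S(G/H)$ is continuous, and its
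image is the closure of the conjugacy class of $H$.
\end{cor}

\begin{proof}
Let $\cH$ be this closure and let $X$ be given by Theorem~\ref{t:main}. Choose
$\xi\in X$ with $G_\xi=H$ and a continuous equivariant map
$\phi\colon S(G/H)\to X$ with $\phi(p)=\xi$. The map
$\omega\mapsto G_{\phi(\omega)}$ is continuous with image $\cH$, so it suffices to
prove that $G_\omega=G_{\phi(\omega)}$ for all $\omega\in S(G/H)$.

Equivariance gives $G_\omega\subseteq G_{\phi(\omega)}$. For the other inclusion,
take a net $(g_\alpha)$ with $g_\alpha p\to\omega$. Then
$g_\alpha Hg_\alpha^{-1}=G_{\phi(g_\alpha p)}\to G_{\phi(\omega)}$. So any
$k\in G_{\phi(\omega)}$ is, along a subnet, a limit of elements
$k_\alpha\in g_\alpha Hg_\alpha^{-1}$. Since $k_\alpha$ fixes $g_\alpha p$, the
limit $k$ fixes $\omega$.
\end{proof}

\end{document}
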